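# Chain rule, Specht polynomials, and higher Capelli identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Okounkov's matrix form of the higher Capelli identities. The normal ordering of differential operators is replaced by one differentiation of the chain rule for the substitution $X\mapsto gX$. The Jucys–Murphy elements appear as the derivative of $g^{\otimes r}$ at $g=1$, and their eigenvalues are read off from one coefficient of a Specht polynomial.

## 1. Introduction

**1.1.** Let $X=(x_{i\alpha})$ be an $n\times m$ matrix of independent variables, let $D=(\partial_{i\alpha})$ be the matrix of the corresponding partial derivatives, and let $D'$ be its transpose. The entries of $E=XD'$ are the operators

$$
E_{ij}=\sum_\alpha x_{i\alpha}\partial_{j\alpha},
$$

acting on real polynomials in $X$. For $m\ge n$ they generate a copy of $\mathcal U(\mathfrak{gl}(n))$. We allow any $m$ and $n$.

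For $n=m=1$ one has Boole's formula

$$
E(E-1)\cdots(E-k+1)=x^k\partial^k. \tag{1.1}
$$

Here is a proof. Put $(R_gf)(x)=f(gx)$. The chain rule gives $\partial^rR_g=R_g\,\partial^r g^r$, and the derivative of this equality at $g=1$ is $\partial^rE=E\partial^r+r\partial^r$. Multiplication by $x^r$ turns it into $x^r\partial^r(E-r)=x^{r+1}\partial^{r+1}$, whence (1.1).

The purpose of this note is to show that the same argument, with $g$ a matrix, proves the higher Capelli identities.

**1.2.** The tensor product $A\otimes B$ of matrices with operator entries has the entries $A_{ij}B_{pq}$, multiplied in this order. A matrix is multiplied by a single operator entrywise. We write $e_{ij}$ for the $n\times n$ matrix units, and $A^{(a)}$ for $1\otimes\dots\otimes A\otimes\dots\otimes1$ with $A$ in position $a$.

The group $S(k)$ permutes the factors of $(\mathbb R^n)^{\otimes k}$, and we use the same symbol for an element of $\mathbb R[S(k)]$ and for its matrix. For a transposition this matrix is

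$$
(a\,b)=\sum_{i,j}e_{ji}^{(a)}e_{ij}^{(b)}. \tag{1.2}
$$

For a Young diagram $\mu$ with $k$ boxes, the irreducible $S(k)$-module $V^\mu$ has the Young orthonormal basis $\{v_T\}$, indexed by the standard tableaux of shape $\mu$ (see 3.2). Set

$$
\Psi_{TT'}=\sum_{s\in S(k)}(s\,v_T,v_{T'})\,s^{-1}.
$$

The box in row $i$ and column $j$ has *content* $j-i$, and $c_T(r)$ denotes the content of the box of $T$ that holds $r$.

**1.3.** We prove the following result of Okounkov [Ok2].

**Main Theorem.** *For every diagram $\mu$ with $k$ boxes and all standard tableaux $T,T'$ of shape $\mu$,*

$$
(E-c_T(1))\otimes\dots\otimes(E-c_T(k))\cdot\Psi_{TT'}
=X^{\otimes k}\,(D')^{\otimes k}\cdot\Psi_{TT'}. \tag{1.3}
$$

Taking traces gives the identities for quantum immanants of [Ok1]. When $\mu$ is a column, these are the classical identities of Capelli [C].

The proof in [Ok2] expands the left side by the Wick formula and cancels the resulting diagrams by means of the Jucys–Murphy elements. Nazarov [N] uses Yangians, and Itoh [I] treats quantum immanants by a calculus on an extension of the tensor algebra.

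The simplest proof known to us is Molev's [Mo], which is the model for the generalizations in [JLZ, JLM]. It has three ingredients:

1. An induction on tableaux, based on the relation $\Psi_{TT'}=\mathrm{const}\cdot\Psi_{UU}\Psi_{TT'}$, where $U$ is $T$ without its last box.
2. A computation in coordinates, in which a product is reordered by the Heisenberg relations and the correction terms are collected into transpositions.
3. The theorem of Jucys and Murphy, which is quoted.

**1.4.** Our simplification is to remove the computation (2). Its outcome, the recurrence (2.1) below, is essentially formula (6) of [Mo], and we obtain it as the first-order term of the chain rule. The three terms of the recurrence correspond to the three occurrences of $g$ in that rule. No commutator is evaluated, and there are no correction terms to identify.

Ingredient (1) is not needed either, as can also be seen from Zaitsev's tableau-free form of the identity [Z]. Ingredient (3) is proved in section 3 by a short argument of a standard kind. From representation theory we assume only Schur's lemma and the construction of $V^\mu$ and $v_T$, which is needed to state the theorem.

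## 2. Chain rule

Put $N_r=X^{\otimes r}(D')^{\otimes r}$, with $N_0=1$, and let

$$
J_r=(1\,r)+(2\,r)+\dots+(r-1\ \,r),\qquad J_1=0,
$$

be the Jucys–Murphy elements.

**Lemma.** *For every $r\ge0$,*

$$
N_r\otimes E=N_{r+1}+(N_r\otimes1)\,J_{r+1}. \tag{2.1}
$$

*Proof.* For a numerical $n\times n$ matrix $g$ put $(R_gf)(X)=f(gX)$. The chain rule says that $D'R_g=R_gD'g$. Applying it $r$ times and multiplying on the left by $X^{\otimes r}$, we get

$$
N_r\,R_g=X^{\otimes r}\,R_g\,(D')^{\otimes r}\,g^{\otimes r}.
$$

Take $g=1+te_{ji}$. This substitution adds $t$ times row $i$ of $X$ to row $j$, so the derivative of $R_g$ at $t=0$ is $E_{ij}$. Differentiation at $t=0$ therefore gives

$$
N_r\,E_{ij}=X^{\otimes r}\,E_{ij}\,(D')^{\otimes r}+N_r\sum_{a=1}^r e_{ji}^{(a)}. \tag{2.2}
$$

Tensor (2.2) on the right with $e_{ij}$ and sum over $i,j$. The left side becomes $N_r\otimes E$. The first term on the right becomes $N_{r+1}$, since $E_{ij}=\sum_\alpha x_{i\alpha}\partial_{j\alpha}$ stands exactly between the variables and the derivatives. The second becomes $(N_r\otimes1)J_{r+1}$ by (1.2). $\square$

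*Remark.* Iterating (2.1) gives $N_k=(E^{(1)}-J_1)\cdots(E^{(k)}-J_k)$. This is the identity of [Z], whose equivalence to (1.3) is noted in [KM]. A $q$-analogue of (2.2) is obtained in [GPS, §3] and [JLM, §4] by commuting the derivatives past the generator matrix one at a time.

## 3. Specht polynomials

**3.1.** We recall Specht's construction of the irreducible modules. Number the boxes of a diagram $\lambda$ by $1,\dots,r$, and let $i(a)$ be the row of box $a$. Let $S(r)$ permute the variables $z_1,\dots,z_r$, and put

$$
u=\prod_a z_a^{\,i(a)-1},\qquad \Delta=\sum_q\operatorname{sgn}(q)\;q\,u,
$$

where $q$ runs over the permutations preserving every column. Thus $\Delta$ is the product of the Vandermonde determinants of the columns, and it contains $u$ with coefficient $1$.

The module $V^\lambda$ is the span of the $S(r)$-orbit of $\Delta$, and it is irreducible even over $\mathbb C$. See [S, §§2.3–2.4], where the monomials $su$ are written as tabloids.

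**Lemma.** *The element $\Sigma_r=\sum_{a<b\le r}(a\,b)$ acts on $V^\lambda$ as the sum of the contents of the boxes of $\lambda$.*

This value goes back to Frobenius, and finding it by comparing coefficients is a well-known device.

*Proof.* Being central, $\Sigma_r$ acts as a scalar. The scalar is the coefficient of $u$ in $\Sigma_r\Delta$, that is, the sum over $a<b$ of the coefficients of $(a\,b)u$ in $\Delta$.

Such a coefficient is $1$ if $a,b$ share a row, and $-1$ if they share a column. Otherwise it is $0$: passing from $u$ to $(a\,b)u$ then changes the total degree in the variables of the column of $a$, and $\Delta$ is homogeneous in these variables.

The box $(i,j)$ has $j-1$ boxes to its left and $i-1$ above it. Hence the scalar is $\sum_{(i,j)\in\lambda}(j-i)$. $\square$

**3.2.** The Young basis is obtained by restricting $V^\mu$ along the chain $S(k)\supset S(k-1)\supset\dots\supset S(1)$. Its defining property is that, for each $r$, the vector $v_T$ lies in an $S(r)$-submodule isomorphic to $V^\lambda$, where $\lambda$ is the diagram filled by the entries $1,\dots,r$ of $T$.

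**Corollary.** *For $r=1,\dots,k$,*

$$
J_r\,v_T=c_T(r)\,v_T,\qquad J_r\,\Psi_{TT'}=c_T(r)\,\Psi_{TT'}. \tag{3.1}
$$

The first equality is the theorem of Jucys [Ju] and Murphy [Mu]. We deduce it from the value of $\Sigma_r$ in the same way as [Ok2], where this step is credited to Olshanski.

*Proof.* By the lemma, $\Sigma_rv_T=(c_T(1)+\dots+c_T(r))\,v_T$. Since $J_r=\Sigma_r-\Sigma_{r-1}$, the first equality follows.

The linear map $\Psi(v)=\sum_s(s\,v,v_{T'})\,s^{-1}$ satisfies $h\Psi(v)=\Psi(hv)$ for $h\in S(k)$, as the substitution $s\mapsto sh$ shows. Applying this map to the first equality gives the second. $\square$

## 4. Proof of the main theorem

We pass from one side of (1.3) to the other one factor at a time. For $r=0,\dots,k$ put

$$
B_r=(E-c_T(r+1))\otimes\dots\otimes(E-c_T(k)),\qquad
F_r=(N_r\otimes B_r)\,\Psi_{TT'},
$$

where $B_k$ is the empty product. The left side of (1.3) is $F_0$ and the right side is $F_k$.

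Let $r<k$ and $c=c_T(r+1)$. By (2.1),

$$
N_r\otimes(E-c)-N_{r+1}=(N_r\otimes1)(J_{r+1}-c).
$$

The matrix $J_{r+1}-c$ is numerical and acts only in the first $r+1$ tensor factors, while $B_{r+1}$ acts in the others. Therefore

$$
F_r-F_{r+1}=(N_r\otimes1\otimes B_{r+1})\,(J_{r+1}-c)\,\Psi_{TT'},
$$

which is zero by (3.1). Hence $F_0=F_k$. $\square$
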